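\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\hfill{\bf q.e.d.}\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\PC}{\mathcal{P}_{\mathbf{C}}}
\newcommand{\Joins}{\mathcal{J}}
\newcommand{\Dehn}{\mathcal{D}}
\newcommand{\vol}{\mathcal{V}}
\newcommand{\MY}{\mathrm{MY}}
\newcommand{\Oct}{\mathrm{Oct}}
\newcommand{\Bud}{\mathrm{Bud}}
\newcommand{\Fill}{\mathrm{fill}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\SL}{SL_2(\mathbf{C})}

\begin{document}

\title{144 symmetries of spherical tetrahedra, and no more}
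\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 144 Regge symmetries are scissors congruences for every spherical tetrahedron, answering a question of Akopyan and Izmestiev. We also prove a converse in spherical, hyperbolic and Euclidean space: the only tetrahedra scissors congruent to a generic tetrahedron are its 12 Regge images. In the same sense, the 30 generalized hyperbolic tetrahedra that Doyle and Leibon obtain from their group of order 23040 form a complete list. Doyle and Leibon showed that the Murakami-Yano formula gives the scissors class of a generic hyperbolic tetrahedron. We show that it does so for every hyperbolic tetrahedron with finite or ideal vertices, and that it gives the class of every spherical tetrahedron modulo joins of arcs. The link between the two geometries is a set of four ideal octahedra attached to four matrices in $\SL$.
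\end{abstract}

\section{Introduction}

Deciding when two tetrahedra can be cut into congruent pieces is a problem that goes back to Hilbert. In Euclidean space, volume and the Dehn invariant decide it, by Sydler's theorem. In hyperbolic and spherical space the corresponding statement is a conjecture.

The Regge symmetry is a natural test of that conjecture, since it turns an arbitrary tetrahedron into another with the same volume and Dehn invariant. Roberts \cite{Ro} deduced from Sydler's theorem that it is a scissors congruence in Euclidean space. Mohanty \cite{Mo} proved the same in hyperbolic space. Doyle and Leibon \cite{DL} enlarged the Regge group to a group of 23040 scissors congruences of generalized hyperbolic tetrahedra, and showed that the volume formula of Murakami and Yano \cite{MY} is, generically, an identity of scissors classes. Their group has since appeared in the work of Rudenko on rational elliptic surfaces \cite{Ru} and of Venkatesh and Wang on $6j$-symbols \cite{VW}.

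The hyperbolic arguments prolong the edges of the tetrahedron to infinity, which cannot be done on the sphere. Doyle and Leibon asked whether their constructions and their theorem have spherical versions \cite[Question 1]{DL}. On the level of volume, the spherical formula was proved by Murakami \cite{Mu}. Akopyan and Izmestiev \cite{AI} gave a geometric proof of the Regge symmetry in all three geometries, and recorded the spherical scissors congruence as an open question. One aim of this paper is to settle that question (section \ref{symm}). The other is to show that a generic tetrahedron has no scissors congruences to other tetrahedra beyond these (section \ref{nomore}).

\subsection{Formulas for the Scissors Class}

\subsubsection{Scissors Congruence}

Let $X$ be $S^3$, $H^3$ or $E^3$. We write $\scP(X)$ for the scissors congruence group, $[P]$ for the class of a polyhedron, $\vol$ for volume, and
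\[ \Dehn(P)=\sum_e l_e\otimes\theta_e\ \in\ \R\otimes_\Q(\R/\pi\Q) \]
for the Dehn invariant. Here $l_e$ is the length of the edge $e$ and $\theta_e$ is its dihedral angle. A tetrahedron is compact unless we say otherwise, and a spherical tetrahedron is the convex hull of four linearly independent unit vectors.

We use four published facts about these groups. All are treated in Dupont's book \cite{Du}.
\begin{itemize}
\item[(F1)] Two polyhedra with the same class can be cut into finitely many pairwise congruent polyhedra (Zylev; see also \cite{Sa}).
\item[(F2)] $\scP(X)$ is generated by oriented simplices $\langle y_1,y_2,y_3,y_4\rangle$, subject to the following relations. A flat simplex is zero. An isometry multiplies a simplex by its orientation sign. The alternating sum of the five simplices spanned by five points is zero. On $S^3$, the points in a generator or relation are required to lie in an open hemisphere.
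\item[(F3)] Allowing ideal vertices does not change $\scP(H^3)$ \cite{DS}, and $\scP(H^3)$ is a $\Q$-vector space.
\item[(F4)] For the homology of discrete groups, $H_3(SU(2))\to H_3(\SL)$ is injective, and $\scP(S^3)$ is a $\Q$-vector space (B\"okstedt, Brun and Dupont \cite{BBD}, completing \cite{DPS}).
\end{itemize}

Take arcs of lengths $\alpha,\beta<\pi$ on the unit circles of two complementary orthogonal planes in $\R^4$. Their convex hull in $S^3$ is a tetrahedron, the {\it join} $\alpha*\beta$. Let $\Joins\subset\scP(S^3)$ be the subgroup generated by joins.

\subsubsection{Ideal Tetrahedra}

Let $\PC$ be the $\Q$-vector space generated by symbols $[x_1,x_2,x_3,x_4]$ with $x_i\in\PP(\C)$. The symbols are alternating and M\"obius invariant, and the alternating sum of the five symbols formed from five points is zero. If the $x_i$ are represented by vectors, and $|ij|$ is the determinant of the $i$th and $j$th vectors, we abbreviate the symbol to $[z]$, where
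\[ z=\frac{|14|\,|23|}{|13|\,|24|}. \]
We put $[0]=[1]=[\infty]=0$. Then $[1/z]=-[z]$, and for distinct $\alpha,\beta\in\C-\{0,1\}$ the five-point relation reads
\begin{equation}\label{five}
\left[\frac{1-\alpha^{-1}}{1-\beta^{-1}}\right]-\left[\frac{1-\alpha}{1-\beta}\right]=[\alpha]-[\beta]+[\beta/\alpha].
\end{equation}
By (F3), reading a symbol as an oriented ideal tetrahedron defines a homomorphism $\PC\to\scP(H^3)$. It sends $[z]+[\bar z]$ to zero. In $\PC$ itself these sums need not vanish, and they will carry the spherical information.

\subsubsection{The Murakami-Yano Class}

Let $a,b\in(\C^*)^4$ have equal products. Put $c_k=e_k(a)-e_k(b)$, where $e_k$ is the $k$th elementary symmetric function. Given $\delta\neq0$ with $\delta^2=c_2^2-4c_1c_3$, the two roots in $\PP$ of $c_1-c_2z+c_3z^2$ are
\begin{equation}\label{roots}
z_\pm=\frac{c_2\pm\delta}{2c_3}=\frac{2c_1}{c_2\mp\delta}.
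\end{equation}
For each sign, at least one of these fractions is not $0/0$. Define
\[ E(a,b;\delta)=\sum_{k=1}^4\big([a_kz_+]-[b_kz_+]-[a_kz_-]+[b_kz_-]\big)\ \in\ \PC. \]
This is odd in $\delta$, and $E(\mu a,\mu b;\mu^2\delta)=E(a,b;\delta)$ for $\mu\in\C^*$.

Now let $\lambda=(\lambda_{ij})_{1\le i<j\le4}\in(\C^*)^6$. Put $t_{ij}=t_{ji}=\lambda_{ij}+\lambda_{ij}^{-1}$ and $t_{ii}=2$, and let $\Delta(\lambda)=\det(t_{ij})$. For $d\ne0$ with $d^2=\Delta(\lambda)$, the {\it Murakami-Yano class} is
\[ \MY(\lambda,d)=E\Big(a,b;\ d\prod_{i<j}\lambda_{ij}\Big), \]
where
\begin{align*}
a&=(1,\ \lambda_{12}\lambda_{34}\lambda_{13}\lambda_{24},\ \lambda_{12}\lambda_{34}\lambda_{14}\lambda_{23},\ \lambda_{13}\lambda_{24}\lambda_{14}\lambda_{23}),\\
b&=(\lambda_{12}\lambda_{13}\lambda_{23},\ \lambda_{12}\lambda_{14}\lambda_{24},\ \lambda_{13}\lambda_{14}\lambda_{34},\ \lambda_{23}\lambda_{24}\lambda_{34}).
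\end{align*}
The discriminant identity needed for this definition is known (see \cite{DL}), and is recovered in section \ref{group}.

For a tetrahedron with numbered vertices, let $l_{ij}$ be the distance between vertices $i$ and $j$. Let $\phi_{ij}$ be the angle between the outward normals of the faces opposite these vertices, that is, $\pi$ minus the dihedral angle between those faces. Exponentials of vectors are taken entry by entry.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $T$ be any hyperbolic tetrahedron, with finite or ideal vertices. For one of the two square roots $d$ of $\Delta(e^{i\phi})$, the image of $\MY(e^{i\phi},d)$ in $\scP(H^3)$ is $4[T]$.
\item There is a homomorphism $\Phi:\scP(S^3)\to\PC$ such that every spherical tetrahedron $T$ satisfies
\[ \Phi[T]=\MY\Big(e^{il},\sqrt{\Delta(e^{il})}\Big)=-\MY\Big(e^{i\phi},\sqrt{\Delta(e^{i\phi})}\Big), \]
with positive square roots.
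\item The kernel of $\Phi$ is $\Joins$. Two spherical polyhedra are scissors congruent if and only if $\Phi$, $\Dehn$ and $\vol$ agree on them.
\end{enumerate}
\end{theorem}

\head{Sketch of Proof:} The full proof is in section \ref{con}. Given $g_1,\dots,g_4\in\SL$, the M\"obius transformations $g_i$ and $g_j$ agree at two points $q_{ij}^\pm$, where they take values $p_{ij}^\pm$. These points are the vertices of four ideal octahedra, and a signed sum of the octahedra is the Murakami-Yano class. For a hyperbolic tetrahedron the $g_i$ come from the reflections in the faces, and we recover the octahedral buddies of \cite{DL} together with their mirror images. For a spherical tetrahedron the $g_i$ are the vertices, regarded as elements of $SU(2)$. In that case the signed sum is a cocycle cohomologous to twice the cross-ratio cocycle, and this lets us find its kernel from (F4). \qed

\head{Comment:} Part 1 is Theorem 1 of \cite{DL} with the genericity hypothesis removed. That hypothesis excludes, for instance, regular tetrahedra and tetrahedra with an ideal vertex. A homological comparison of $\scP(S^3)$ with $\PC$ is due to Dupont, Parry and Sah \cite{DPS}, and an algebraic map from simplices to the Bloch group was proposed by Goncharov \cite[\S6]{Go}. What parts 2 and 3 add is a comparison map whose value on each tetrahedron is given by a symmetric closed formula.

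\subsection{Scissors Congruences between Tetrahedra}

\subsubsection{The Symmetries}\label{symm}

On the space $\C^6$ of vectors $\ell=(\ell_{ij})$ we use an additive form of the balanced coordinates of \cite{DL}:
\[
\begin{array}{lll}
U_1=\ell_{12}+\ell_{34},& U_2=\ell_{13}+\ell_{24},& U_3=\ell_{14}+\ell_{23},\\
V_1=\ell_{12}-\ell_{34},& V_2=\ell_{13}-\ell_{24},& V_3=\ell_{14}-\ell_{23}.
\end{array}
\]
The group of Doyle and Leibon is the group $W$ of permutations of these six coordinates combined with an even number of sign changes. It is the Weyl group of type $D_6$, of order 23040. It contains the 24 relabelings of $\{1,2,3,4\}$ and the six {\it flips}, each of which negates one $\ell_{ij}$. It also contains the {\it Regge move}. This fixes $\ell_{12}$ and $\ell_{34}$ and replaces each other $\ell_{ij}$ by $\frac12(U_2+U_3)-\ell_{ij}$.

The relabelings and the Regge move generate the {\it Regge group}, which has order 144. They fix the linear form $\sum\ell_{ij}=U_1+U_2+U_3$, whose stabilizer in $W$ has order $6\cdot24$. So the Regge group is exactly this stabilizer.

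We use the following theorem from \cite[Theorem 1.1]{AI}.
\begin{itemize}
\item[(F5)] In each of $S^3$, $H^3$ and $E^3$, the Regge move takes the edge lengths of a tetrahedron to those of a tetrahedron with the same volume, and the dihedral angles transform by the same move.
\end{itemize}
The move is given by a rational orthogonal matrix, so the Dehn invariant is preserved too. We call the tetrahedra obtained from $T$ by the Regge group the {\it Regge images} of $T$.

\begin{theorem}\label{regge}
\begin{enumerate}
\item For all $w\in W$ and $\ell\in\C^6$ we have $\Delta(e^{w\ell})=\Delta(e^\ell)$. If $d\neq0$ is a square root of this number, then $\MY(e^{w\ell},d)=\MY(e^\ell,d)$ in $\PC$.
\item Every spherical tetrahedron is scissors congruent to all of its Regge images.
\end{enumerate}
\end{theorem}

\proof Part 1 is proved in section \ref{group}, without using theorem \ref{main}. For part 2, let $T'$ be a Regge image of $T$. Part 1 and theorem \ref{main}(2) give $\Phi[T']=\Phi[T]$. The volumes and Dehn invariants agree by (F5). Now apply theorem \ref{main}(3). \qed

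\subsubsection{Completeness of the List}\label{nomore}

Put $\xi_e=e^{il_e}$ in $S^3$, $\xi_e=e^{l_e}$ in $H^3$, and $\xi_e=l_e$ in $E^3$. From now on, a tetrahedron is {\it generic} if its six numbers $\xi_e$ are algebraically independent over $\Q$. Almost every tetrahedron is generic.

\begin{theorem}\label{twelve}
Let $T$ be a generic tetrahedron in $S^3$, $H^3$ or $E^3$, and let $T'$ be any tetrahedron in the same space. The following are equivalent.
\begin{enumerate}
\item $T'$ is a Regge image of $T$.
\item $T'$ is scissors congruent to $T$.
\item $\Dehn(T')=\Dehn(T)$.
\end{enumerate}
Up to orientation preserving isometry, exactly 12 tetrahedra are scissors congruent to $T$.
\end{theorem}

A {\it generalized hyperbolic tetrahedron} \cite{DL} is a signed region determined by four planes in $H^3$ that meet pairwise in lines. It is bounded by parts of these planes and of the polar planes of its hyperideal vertices. We assume that its four unit normals are linearly independent and that no vertex is ideal. Write the Gram matrix of the normals as $(\cos\phi_{ij})$. We call a generalized tetrahedron generic if the $e^{i\phi_{ij}}$ are algebraically independent over $\Q$.

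\begin{theorem}\label{thirty}
Let $T$ and $T'$ be generalized hyperbolic tetrahedra with $T$ generic and $\Dehn(T')=\pm\Dehn(T)$. Then the planes of $T'$ have unit normals with Gram matrix $(\cos(w\phi)_{ij})$ for some $w\in W$. In particular, the 30 generalized tetrahedra of \cite[Corollary 2]{DL} are the only ones scissors congruent to $T$.
\end{theorem}

\head{Sketch of Proof:} Both theorems are proved in section \ref{der}. The Dehn invariant of a generic tetrahedron is a tensor of rank six. Equality of Dehn invariants therefore forces rational linear relations between the lengths, and between the angles, of $T$ and $T'$. By genericity these relations persist when $T$ is deformed. As functions of the lengths, the angles have logarithmic singularities along an arrangement of hyperplanes, and a linear map respecting these singularities lies in $W$. \qed

\head{Comment:} Some hypothesis on $T$ is needed. For example, Hill's Euclidean tetrahedra form a continuous family of shapes, each scissors congruent to a cube.

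\section{Constructions}\label{con}

In this section we prove theorem \ref{main} and the first part of theorem \ref{regge}.

\subsection{The Octahedron in a Tetrahedron}

The complex of alternating rational chains on any nonempty set is acyclic. Hence a 2-cycle $c$ on $\PP$ bounds a 3-chain, and the class $\Fill(c)\in\PC$ of that chain depends only on $c$. The map $\Fill$ is linear and M\"obius invariant.

In the sums below, $j<k<m$ are the three indices other than $i$. For six points $p_{ij}=p_{ji}$ define
\begin{equation}\label{oct}
\Oct(p)=\Fill\Big(\sum_{i=1}^4(-1)^{i-1}\big((p_{km},p_{jm},p_{jk})-(p_{ij},p_{ik},p_{im})\big)\Big).
\end{equation}
The cycle here is the oriented surface of the octahedron whose vertices are the edge midpoints of a tetrahedron. So $\Oct$ is alternating under permutations of the four indices. It also changes sign when every pair $ij$ is replaced by the complementary pair, since this exchanges the two kinds of triangle in (\ref{oct}). Cutting the octahedron around the diagonal from $p_{12}$ to $p_{34}$ gives
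\begin{equation}\label{axis}
\Oct(p)=\sum_{(e,f)}[p_{12},p_{34},p_e,p_f],\qquad (e,f)=(13,14),\ (14,24),\ (24,23),\ (23,13).
\end{equation}

A tetrahedron is the union of this octahedron and four corners. This is the hypersimplex decomposition familiar from Gelfand and MacPherson \cite{GM}. We need a version in which $p_{ij}$ need not lie on the edge $y_iy_j$. Define
\begin{align*}
Z_{jkm}(y,p)={}&(y_j,y_k,y_m)-(p_{km},p_{jm},p_{jk})\\
&-(y_j,p_{jk},p_{jm})-(p_{jk},y_k,p_{km})-(p_{jm},p_{km},y_m)\\
&+(y_k,p_{km},y_m)-(y_j,p_{jm},y_m)+(y_j,p_{jk},y_k).
\end{align*}
This is a 2-cycle. It consists of a triangle, minus its subdivision into four, plus three triangles that close the gaps along the sides.

\begin{lemma}\label{subdiv}
For any points $y_i$ and $p_{ij}$,
\[ [y_1,y_2,y_3,y_4]=\Oct(p)+\sum_{i=1}^4(-1)^{i-1}\Big([y_i,p_{ij},p_{ik},p_{im}]+\Fill\,Z_{jkm}(y,p)\Big). \]
The same identity holds in $\scP(H^3)$ for finite or ideal points of $H^3$.
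\end{lemma}

\proof It is enough to compare the 2-cycles being filled. The last lines of the four $Z$'s cancel in pairs. Their second lines cancel the corner faces that contain some $y_i$. The remaining corner faces and the medial triangles cancel against (\ref{oct}). What is left is the boundary of $(y_1,y_2,y_3,y_4)$. Only alternation and the five-point relation were used, so the argument applies in $\scP(H^3)$. \qed

\subsection{The Octahedral Buddies of Four Matrices}

The determinant is a nondegenerate quadratic form on $2\times2$ matrices. On $\SL$ its bilinear form is $\mathrm{tr}(g^{-1}h)$. A {\it frame} is a quadruple $g=(g_1,\dots,g_4)$ in $\SL$ such that $t_{ij}=\mathrm{tr}(g_i^{-1}g_j)\neq\pm2$ for $i\ne j$. Let $d(g)$ be the determinant of the $4\times4$ matrix whose $i$th row lists the entries of $g_i$ in the order $11,22,12,21$. Then $d(g)^2=\det(t_{ij})$.

A {\it decoration} of a frame names the two eigenlines of each $g_i^{-1}g_j$ as $q_{ij}^+$ and $q_{ij}^-$. For $i<j$ let $\lambda_{ij}$ be the eigenvalue on $q_{ij}^+$. Put
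\[ p_{ij}^\pm=g_iq_{ij}^\pm=g_jq_{ij}^\pm,\qquad \Bud(g)=\Oct(p^+)+\Oct(p^-)-\Oct(q^+)-\Oct(q^-). \]
Both $\Bud$ and $d$ are alternating under relabeling of a decorated frame. Both are unchanged when all the $g_i$ are multiplied, on the left or on the right, by one element of $\SL$. Nondegenerate complex quadratic spaces of equal dimension are isometric. So every pair $(\lambda,d)$ with $d^2=\Delta(\lambda)\ne0$ and all $\lambda_{ij}^2\neq1$ comes from a decorated frame.

Call a decorated frame {\it good} if $d(g)\neq0$ and none of the sextuples $p^+,p^-,q^+,q^-$ has three equal points. Write $x=\lambda_{12}$ and $y=\lambda_{34}$, and put
\[ \hat a=\Big(\frac1{y\lambda_{14}},\frac{\lambda_{14}}y,\frac1{x\lambda_{23}},\frac{\lambda_{23}}x\Big),\qquad
\hat b=\Big(\frac1{\lambda_{13}},\frac{\lambda_{24}}{xy},\frac1{xy\lambda_{24}},\lambda_{13}\Big). \]

\begin{lemma}\label{hat}
For every $\lambda$, the discriminant $c_2^2-4c_1c_3$ of $(\hat a,\hat b)$ is $\Delta(\lambda)/(xy)^2$. Every good decorated frame satisfies
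\[ \Bud(g)=E\big(\hat a,\hat b;\ d(g)/(xy)\big). \]
\end{lemma}

\proof We first find the roots $z_\pm$. Put $s=(x-x^{-1})(y-y^{-1})$. Expanding the symmetric functions gives
\begin{equation}\label{cs}
\begin{aligned}
xy\,c_1&=xt_{14}+yt_{23}-xyt_{13}-t_{24},\\
xy\,c_2&=t_{14}t_{23}-t_{13}t_{24}-s,\\
xy\,c_3&=t_{14}/x+t_{23}/y-t_{13}/(xy)-t_{24}.
\end{aligned}
\end{equation}
Normalize the frame so that $g_1=I$ and $g_2=\mathrm{diag}(x,x^{-1})$. Choose $B\in\SL$ with columns spanning $q_{34}^+$ and $q_{34}^-$, and put $A=g_3B$. Then $g_3$ and $g_4$ are the values at $\eta=1$ and $\eta=y$ of
\[ A\begin{pmatrix}\eta&0\\0&\eta^{-1}\end{pmatrix}B^{-1}=
\begin{pmatrix}\eta A_{11}B_{22}-A_{12}B_{21}/\eta&-\eta A_{11}B_{12}+A_{12}B_{11}/\eta\\
\eta A_{21}B_{22}-A_{22}B_{21}/\eta&-\eta A_{21}B_{12}+A_{22}B_{11}/\eta\end{pmatrix}. \]
Substituting, and using $\det A=\det B=1$, we obtain
\begin{align*}
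xy\,c_1&=sA_{12}B_{21},& xy\,c_2&=s(B_{12}B_{21}+A_{12}A_{21}),\\
xy\,c_3&=sA_{21}B_{12},& d(g)&=s(B_{12}B_{21}-A_{12}A_{21}).
\end{align*}
This proves the discriminant identity for a dense set of $\lambda$, hence for all $\lambda$. When $d(g)\ne0$ it also gives
\begin{equation}\label{zs}
z_+=B_{21}/A_{21},\qquad z_-=A_{12}/B_{12},
\end{equation}
and neither fraction is $0/0$.

Next we compare $\Oct(p^+)$ with $\Oct(q^+)$. For $i<j$ choose a vector $v_{ij}$ spanning $q_{ij}^+$, and let
\[ u_{ij}=g_iv_{ij}=\lambda_{ij}^{-1}g_jv_{ij}. \]
For two edges $e,f$ that share an index we have $\det(v_e,v_f)=r(e,f)\det(u_e,u_f)$. Here $r(e,f)$ is the product of the $\lambda$'s of those edges among $e,f$ in which the shared index is the larger one. For the diagonal, (\ref{zs}) gives
\[ \det(v_{12},v_{34})/\det(u_{12},u_{34})=z_+. \]

Let $(e,f)$ be the $k$th pair in (\ref{axis}), and put
\begin{align*}
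X_0&=\det(u_{12},u_{34})\det(u_e,u_f),& R_0&=z_+\,r(e,f),\\
X_1&=\det(u_{12},u_e)\det(u_{34},u_f),& R_1&=r(12,e)\,r(34,f),\\
X_2&=\det(u_{12},u_f)\det(u_{34},u_e),& R_2&=r(12,f)\,r(34,e).
\end{align*}
The rule for $r$ gives $R_0/R_1=\hat a_kz_+$ and $R_0/R_2=\hat b_kz_+$. We claim that
\begin{equation}\label{onetet}
[p^+_{12},p^+_{34},p^+_e,p^+_f]-[q^+_{12},q^+_{34},q^+_e,q^+_f]=[R_0/R_1]-[R_0/R_2]+[R_1/R_2].
\end{equation}
The two cross-ratios on the left are $X_2/X_1$ and $R_2X_2/(R_1X_1)$.

Suppose first that $z_+\neq0,\infty$. The Pl\"ucker relations for the $u$'s and the $v$'s are
\[ X_0+X_2=X_1,\qquad R_0X_0+R_2X_2=R_1X_1. \]
The $X$'s are not all zero, because the frame is good. If the $R$'s are distinct, then $X_2/X_1=(R_1-R_0)/(R_2-R_0)$, and (\ref{onetet}) is equation (\ref{five}) with $\alpha=R_0/R_1$ and $\beta=R_0/R_2$. If two of the $R$'s are equal, the right side of (\ref{onetet}) is zero. So is the left side. Indeed, either all three $R$'s are equal and the cross-ratios agree, or the $X$ with the remaining index vanishes and both tetrahedra are degenerate.

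If $z_+=0$, the second tetrahedron is degenerate and the first has cross-ratio $R_1/R_2$. If $z_+=\infty$, the first is degenerate and the second has cross-ratio $R_2/R_1$. So (\ref{onetet}) holds in every case. Summing over $k$ gives
\[ \Oct(p^+)-\Oct(q^+)=\sum_k\big([\hat a_kz_+]-[\hat b_kz_+]+[\hat b_k/\hat a_k]\big). \]
For $p^-$ and $q^-$, every $\lambda_{ij}$ is inverted and the ratio along the diagonal is $B_{12}/A_{12}=1/z_-$. Since $[1/z]=-[z]$, the same argument gives
\[ \Oct(p^-)-\Oct(q^-)=-\sum_k\big([\hat a_kz_-]-[\hat b_kz_-]+[\hat b_k/\hat a_k]\big). \]
Adding the two equations proves the lemma. \qed

\subsection{The Action of the Group}\label{group}

Here we prove theorem \ref{regge}(1). As in \cite{DL}, an element of $W$ will carry the less symmetric formula of lemma \ref{hat} to the Murakami-Yano formula.

Let $\tau(Y_1,Y_2,Y_3)$ be the list of the four numbers $\exp\frac12(\pm Y_1\pm Y_2\pm Y_3)$ having an even number of minus signs. Let $\lambda=e^\ell$. Rescale $\hat a,\hat b$ by $e^{U_1/2}$, and rescale $a,b$ by $e^{-(U_1+U_2+U_3)/2}$. This gives
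\begin{align}
\hat E(\ell,d):=E\big(\hat a,\hat b;d/(xy)\big)&=E\big(\tau(V_1,U_3,V_3),\ \tau(U_1,U_2,V_2);\ d\big),\label{tauhat}\\
\MY(e^\ell,d)&=E\big(\tau(-U_1,-U_2,-U_3),\ \tau(-V_1,-V_2,-V_3);\ d\big).\label{taumy}
\end{align}
By lemma \ref{hat}, the pair of lists on the right of (\ref{tauhat}) has discriminant $\Delta(e^\ell)$.

\begin{lemma}\label{inv}
For all $w\in W$ we have $\Delta(e^{w\ell})=\Delta(e^\ell)$, and $\hat E(w\ell,d)=\hat E(\ell,d)$ whenever $d^2=\Delta(e^\ell)\neq0$.
\end{lemma}

\proof A signed permutation of $Y_1,Y_2,Y_3$ with an even number of sign changes only reorders $\tau(Y_1,Y_2,Y_3)$. So both claims hold for such transformations of either triple in (\ref{tauhat}). The flip of $\ell_{12}$ exchanges $U_1$ with $-V_1$, and together with those transformations it generates $W$. It preserves every $t_{ij}$, hence $\Delta$. It remains to show that it preserves $\hat E$.

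Assume first that
\begin{equation}\label{gen}
\lambda_{ij}^2\ne1\quad\mbox{and}\quad\lambda_{ij}^{\pm1}\lambda_{ik}^{\pm1}\lambda_{jk}^{\pm1}\ne1
\end{equation}
for all distinct indices and all signs. Choose a frame realizing $(\lambda,d)$. A common eigenline of $g_i^{-1}g_j$ and $g_i^{-1}g_k$ would be an eigenline of $g_j^{-1}g_k$, contradicting (\ref{gen}). So adjacent edges have distinct $q$'s and, after applying $g_i$, distinct $p$'s. Any three edges include two adjacent ones. Therefore every decoration of this frame is good.

By lemma \ref{hat}, exchanging $q_{13}^+$ and $q_{13}^-$ does not change $\Bud(g)$, since it only reorders $\hat b$. As $\Bud$ is alternating under relabeling, the same holds for every edge. Applying lemma \ref{hat} to two decorations that differ on the edge $12$ gives the required invariance.

We remove (\ref{gen}) by specialization. Everything so far is algebraic, and is valid over the field $K$ of Puiseux series in $\epsilon$. The rule $[f]\mapsto[f(0)]$, with $f(0)\in\PP(\C)$, defines a homomorphism $\scP_K\to\PC$. To see this, move five distinct points of $\PP(K)$ by a M\"obius transformation so that no three have the same reduction. Their five-point relation then reduces to the relation of the reduced points.

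Now replace each $\lambda_{ij}$ by $\lambda_{ij}e^\epsilon$, and $d$ by the power series square root of $\Delta$ with constant term $d$. Condition (\ref{gen}) holds over $K$, so the flip preserves $\hat E$ over $K$. By (\ref{roots}), the roots $z_\pm$ specialize to the roots for the original data, both before and after the flip. \qed

Let $w_0\in W$ be the element for which the coordinates $(V_1,U_3,V_3,U_1,U_2,V_2)$ of $w_0\ell$ equal the coordinates $-(U_1,U_2,U_3,V_1,V_2,V_3)$ of $\ell$. The lists in (\ref{taumy}) then have discriminant $\Delta(e^{w_0\ell})=\Delta(e^\ell)$, as the definition of $\MY$ requires. Moreover
\[ \MY(e^\ell,d)=\hat E(w_0\ell,d)=\hat E(\ell,d). \]
So theorem \ref{regge}(1) follows from lemma \ref{inv}. We have also shown that every good decorated frame satisfies
\begin{equation}\label{budmy}
\Bud(g)=\MY(\lambda,d(g)),
\end{equation}
and that the right side is unchanged when any $\lambda_{ij}$ is inverted.

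\subsection{The Hyperbolic Tetrahedron}

Here we prove theorem \ref{main}(1). Let $T$ have vertices $y_1,\dots,y_4$. Orient its edges so that four of them form a directed cycle. Then no vertex is a source or a sink. Let $p^+$ and $p^-$ be the forward and backward ideal endpoints of the six edge lines.

Apply lemma \ref{subdiv} in $\scP(H^3)$ to $(y,p^+)$ and to $(y,p^-)$, and add. Each $Z$ lies in a plane and contributes nothing. At a finite vertex, the point reflection exchanges the two corner simplices and reverses orientation, so they cancel. At an ideal vertex, each corner simplex has a repeated point. Hence
\begin{equation}\label{twoT}
\Oct(p^+)+\Oct(p^-)=\pm2[T]\quad\mbox{in }\scP(H^3).
\end{equation}
For finite vertices this is the decomposition of Doyle and Leibon. Indexing the edges by pairs of faces instead of pairs of vertices changes only the sign, and we now do so.

Regard Minkowski space as the space of Hermitian $2\times2$ matrices with the form $-\det$. The outward unit normal $H_i$ of the $i$th face determines the circle $v^*H_iv=0$ bounding the plane of that face. Put
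\[ g_i=\sqrt{-1}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\overline{H_i}. \]
This rule is real linear and takes $-\det$ to $\det$. So $g$ is a frame with $t_{ij}=2\cos\phi_{ij}$ and $d(g)\neq0$. Also $\det(v,g_i\bar v)=\sqrt{-1}\,v^*H_iv$, so $g_i\bar p=p$ for every $p$ on the $i$th circle.

Thus $q_{ij}^\pm=\overline{p_{ij}^\pm}$ is a decoration whose points $p_{ij}^\pm$ are the ones chosen above. It is good. Two edge lines can share an endpoint only at an ideal vertex, and the three edges at such a vertex do not all point the same way. By (\ref{twoT}), the image of $\Bud(g)$ in $\scP(H^3)$ is $\pm4[T]$. Equation (\ref{budmy}) finishes the proof, since $\MY$ is odd in $d$. \qed

\subsection{The Spherical Tetrahedron}\label{sph}

Here we prove theorem \ref{main}(2). Identify $S^3$ with $G=SU(2)$, and let $S^1\subset G$ be the diagonal subgroup. Four points of $G$ form a frame exactly when $g_i\neq\pm g_j$ for $i\ne j$. In that case $t_{ij}=2\cos l_{ij}$, and $d(g)$ is real. We orient $S^3$ by the sign of $d$.

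\begin{lemma}\label{sphbud}
Let $g$ be a frame in $G$, with any decoration. If the $g_i$ are linearly dependent, then $\Bud(g)=0$. Otherwise
\[ \Bud(g)=\MY(e^{il},d(g))=-\MY(e^{i\phi},d(n)), \]
where $n=(n_1,\dots,n_4)$ lists the outward unit normals, and $d(n)$ has the sign of $d(g)$.
\end{lemma}

\proof Suppose $\nu\in G$ is orthogonal to $g_i$ and $g_j$. Then $\nu^{-1}g_i$ and $\nu^{-1}g_j$ have trace zero, so their squares are $-I$. It follows that conjugation by $\nu^{-1}g_i$ inverts $g_i^{-1}g_j$. So $\nu^{-1}g_i$ exchanges the two eigenlines, which means that
\begin{equation}\label{normal}
p_{ij}^\pm=\nu\,q_{ij}^\mp.
\end{equation}
If the $g_i$ are dependent, one $\nu$ serves for all six edges. Then $\Oct(p^\pm)=\Oct(q^\mp)$ and $\Bud(g)=0$.

Suppose the $g_i$ are independent. If $g_i^{-1}g_j$ and $g_i^{-1}g_k$ shared an eigenline, they would lie in one circle subgroup, and $g_i,g_j,g_k$ would lie on a great circle. So every decoration is good, and (\ref{budmy}) gives the first formula.

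Let $km$ be the pair complementary to $ij$. Equation (\ref{normal}) holds for $\nu=n_k$ and for $\nu=n_m$. So the four sextuples of the frame $n$ are those of $g$, indexed by complementary pairs, and $\Bud(n)=-\Bud(g)$. The distances between the $n_i$ are the $\phi_{ij}$, which gives the second formula. Finally, $d(n)d(g)$ is the determinant of the matrix of pairings of the $n_i$ with the $g_j$. That matrix is diagonal with four negative entries. \qed

In particular, on $G$ the function $\Bud$ does not depend on the decoration. Define the cross-ratio cocycle on $\SL$ by
\[ \cro(g_1,g_2,g_3,g_4)=[g_1\infty,g_2\infty,g_3\infty,g_4\infty]. \]

\begin{lemma}\label{cob}
There is a left invariant function $\psi$ with values in $\PC$, defined on triples in $G$ that are distinct up to sign and vanishing on triples in $S^1$, such that every frame in $G$ satisfies
\[ 2\,\cro(g)=\Bud(g)+\sum_{i=1}^4(-1)^{i-1}\psi(g_j,g_k,g_m). \]
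\end{lemma}

\proof Decorate so that $\lambda_{ij}$ has positive imaginary part for $i<j$. Then $p_{ij}^\pm$ and $q_{ij}^\pm$ depend only on the ordered pair $(g_i,g_j)$. A left translation moves the $p$'s by a M\"obius transformation and fixes the $q$'s.

For each sign, apply lemma \ref{subdiv} twice: to the points $y_i=g_i\infty$ with $p^\pm$, and to the points $y_i=\infty$ with $q^\pm$. The $i$th corner terms are equal, since $g_i$ carries the second to the first. Subtract, and sum over both signs. This gives the formula, with
\[ \psi(g_j,g_k,g_m)=\sum_\pm\big(\Fill\,Z_{jkm}(g\infty,p^\pm)-\Fill\,Z_{jkm}(\infty,q^\pm)\big). \]
For a triple in $S^1$, every point that occurs is $0$ or $\infty$, so $\psi$ vanishes. \qed

By lemma \ref{cob}, $\Bud$ satisfies the five-point relation for five distinct points of an open hemisphere. Set $\Bud=0$ on quadruples with a repeated point. The remaining five-point relations then follow from alternation. By lemma \ref{sphbud}, $\Bud$ vanishes on flat simplices, and an isometry multiplies it by its orientation sign. So by (F2) there is a homomorphism
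\[ \Phi:\scP(S^3)\to\PC,\qquad \Phi\langle g_1,g_2,g_3,g_4\rangle=\Bud(g). \]
Its values are given by lemma \ref{sphbud}. This proves theorem \ref{main}(2). \qed

\subsection{The Kernel}

We begin with the joins.

\begin{lemma}\label{joins}
$\Joins$ is a $\Q$-subspace of $\scP(S^3)$, on which $\Phi$ vanishes and $(\Dehn,\vol)$ is injective.
\end{lemma}

\proof The class $[\alpha*\beta]$ is symmetric, and additive in each variable. So $\Joins$ is the image of a $\Q$-linear map defined on the symmetric tensors $\sigma\in\R\otimes_\Q\R$. We have
\[ \Dehn(\alpha*\beta)=\alpha\otimes\beta+\beta\otimes\alpha,\qquad\vol(\alpha*\beta)=\alpha\beta/2. \]
If the image of $\sigma$ has zero Dehn invariant, then $\sigma\in\R\otimes\pi$. By symmetry, $\sigma$ is a rational multiple of $\pi\otimes\pi$. If the volume vanishes as well, then $\sigma=0$.

A join can be labeled so that $t_{13}=t_{14}=t_{23}=t_{24}=0$. Then $c_1=c_3=0$ in (\ref{cs}), so the roots are $0$ and $\infty$. Lemma \ref{hat} gives $\Bud=0$. \qed

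In the rest of this section, groups are discrete and homology has rational coefficients unless others are shown. The relative homology $H_*(\Gamma,\Gamma')$ is computed from tuples in $\Gamma$, modulo left translation and modulo tuples in $\Gamma'$. We will use the ``center kills'' principle: if a central element acts on a rational module by a scalar other than $1$, then all homology with those coefficients vanishes.

Lemmas \ref{inj} and \ref{surj} below are relative forms of the Bloch-Wigner sequence and of Dupont's exact sequence for $\scP(S^3)$, and the method is that of \cite{DS,DPS,Du}. We include proofs because we need the maps on the level of chains.

\begin{lemma}\label{comp}
Let $C_*$ be a resolution of a $\Q\Gamma$-module $M$ by $\Q\Gamma$-modules. Let $C'_*$ be a subcomplex that is stable under $\Gamma'\subset\Gamma$ and also resolves $M$. Suppose that for every $p$ the map $H_q(\Gamma';C'_p)\to H_q(\Gamma;C_p)$ is bijective for $q>0$ and injective for $q=0$. Then the natural map
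\[ H_n(\Gamma,\Gamma';M)\to H_n\big((C_*)_\Gamma/(C'_*)_{\Gamma'}\big) \]
is an isomorphism.
\end{lemma}

\proof The hyperhomology spectral sequence of the pair converges to the left side. By hypothesis its $E^1$ page is concentrated in the row $q=0$, where it is the complex on the right. \qed

In both applications, $C_*$ consists of chains on a set on which $\Gamma$ acts, and the natural map is induced by the orbit map of a base point.

Let $N\subset G$ and $N_\C\subset\SL$ be the normalizers of the diagonal subgroups $S^1$ and $\C^*$. The nontrivial coset acts on the diagonal subgroup by inversion. So $H_k(N)$ and $H_k(N_\C)$ vanish for odd $k$, while
\[ H_2(S^1)=H_2(N)=\Lambda^2(S^1\otimes\Q)\ \subset\ \Lambda^2(\C^*\otimes\Q)=H_2(N_\C). \]
By the five lemma, $H_3(G,S^1)\to H_3(G,N)$ is an isomorphism.

\begin{lemma}\label{inj}
The map $\cro:H_3(G,S^1)\to\PC$ is injective.
\end{lemma}

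\proof Apply lemma \ref{comp} to $N_\C\subset\SL$, with $C_*$ the alternating chains on $\PP$ and $C'_*$ those on $\{0,\infty\}$. We check the hypothesis by Shapiro's lemma. For $p=0$, the diagonal group and the triangular group have the same homology. This follows from center kills, since $\mathrm{diag}(2,1/2)$ acts by $4^q$ on $H_q$ of the unipotent group. For $p=1$, the module $C_1$ is induced from $C_1'$. For $p\geq2$, we have $C'_p=0$ and the stabilizers are finite.

The coinvariants of $C_2$ vanish, because a M\"obius transformation transposes two of any three points while fixing the third. Therefore $\cro:H_3(\SL,N_\C)\to\PC$ is an isomorphism.

Now map the exact sequence $0\to H_3(G)\to H_3(G,N)\to H_2(N)$ to the corresponding sequence for $(\SL,N_\C)$. The map on $H_3(G)$ is injective by (F4), and the map on $H_2(N)$ is injective as noted above. So the middle map is injective. \qed

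\begin{lemma}\label{surj}
Sending a quadruple to its oriented simplex, and a linearly dependent quadruple to zero, defines a surjection $\simp:H_3(G,S^1)\to\scP(S^3)/\Joins$.
\end{lemma}

\proof We first check the five-point relation modulo $\Joins$ for five arbitrary unit vectors $g_i$. We may assume that they span $\R^4$. Let $\sum\kappa_ig_i=0$ be their linear relation. Up to an overall sign, the alternating sum counts the cone that omits $g_i$ with the sign of $\kappa_i$.

For a general vector, the ways of writing it as a nonnegative combination of the $g_i$ form an interval. The endpoints of this interval correspond to the cones containing the vector. If the $\kappa_i$ take both signs, the interval is bounded and its two endpoints cancel. Otherwise the sum is plus or minus the cone on all five vectors. That cone contains a line, so it meets $S^3$ in the suspension of a spherical polygon. A spherical polygon is scissors congruent to a union of bigons, and the suspension of a bigon is a union of joins. This proves the relation. Quadruples in $S^1$ are dependent, so $\simp$ is well defined.

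Next let $\Gamma=O(4)$, and let $\Gamma'=O(2)\times O(2)$ be the stabilizer of the circle $S^1$. Let $C_*$ and $C'_*$ be the chains on ordered tuples in $S^3$ and in $S^1$, both twisted by the determinant. They resolve the determinant module $\Q^t$. A tuple of rank $r$ has stabilizer $O(4-r)$ in $\Gamma$.
\begin{itemize}
\item For $r=1$ or $3$, the element $-I\in O(4-r)$ has determinant $-1$. These orbits contribute no homology. The same holds for tuples of rank 1 in $S^1$, whose stabilizer in $\Gamma'$ is $O(1)\times O(2)$.
\item For $r=2$, the $\Gamma$-orbits correspond bijectively to the $\Gamma'$-orbits of rank 2 in $S^1$, with the same stabilizers. They contribute nothing to $H_0$.
\item For $r=4$, the orbits are free.
\end{itemize}
So lemma \ref{comp} applies, and $(C'_*)_{\Gamma'}=0$ and $(C_2)_\Gamma=0$. Every tetrahedron is therefore a cycle in $(C_*)_\Gamma$. Hence the rule $(\gamma_i)\mapsto\langle\gamma_1I,\dots,\gamma_4I\rangle$ maps $H_3(\Gamma,\Gamma';\Q^t)$ onto $\scP(S^3)/\Joins$. By transfer, the same rule is surjective on $H_3(SO(4),\Gamma'\cap SO(4))$.

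Now use the double cover $G\times G\to SO(4)$, in which $(h,h')$ acts by $g\mapsto hgh'^{-1}$. Passing to preimages does not change rational homology. The preimage of $\Gamma'\cap SO(4)$ lies in $N\times N$. As a subset of $S^3$, the group $N$ is the union of the unit circles of two orthogonal planes. So a quadruple in $N\times N$ yields a dependent quadruple or a join. Our surjection therefore factors through $H_3(G\times G,N\times N)$.

Since $H_1(G)=H_1(N)=0$, the K\"unneth formula and the five lemma show that this group is the sum of two copies of $H_3(G,N)=H_3(G,S^1)$, one from each factor. On the first copy our map is $\simp$. On the second it is $-\simp$, because inversion is an orientation reversing isometry of $G$. So $\simp$ is surjective. \qed

\subsubsection{Proof of Theorem \ref{main}(3)}

In each of $G$ and $S^1$, the tuples whose entries are distinct up to sign form a free resolution of $\Q$, since any cycle can be coned off from a new point. So we may compute $H_3(G,S^1)$ using only those tuples. Lemma \ref{cob} then says that
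\[ \Phi\circ\simp=2\,\cro\qquad\mbox{on }H_3(G,S^1). \]
Here $\Phi$ is defined on $\scP(S^3)/\Joins$ by lemma \ref{joins}. Since $\simp$ is surjective and $\cro$ is injective, $\Phi$ is injective on $\scP(S^3)/\Joins$. Thus $\ker\Phi=\Joins$.

Suppose that $\Phi$, $\Dehn$ and $\vol$ agree on two polyhedra. The difference of their classes lies in $\Joins$, and is zero by lemma \ref{joins}. By (F1) the polyhedra are scissors congruent. The converse holds because the three invariants are homomorphisms on $\scP(S^3)$. \qed

\section{Derivation of Theorems \ref{twelve} and \ref{thirty}}\label{der}

In section \ref{poles} we locate the singularities of the dihedral angles. In section \ref{generic} we pass from a relation at one generic point to an identity. The two theorems then follow.

\subsection{The Singularities of the Angles}\label{poles}

For $S^3$, $H^3$ and $E^3$ respectively, let $\mathrm{sn}(t)$ be $\sin t$, $\sinh t$ and $t$. Let $\Omega$ be the zero set of $\mathrm{sn}(t/2)$, namely $2\pi\Z$, $2\pi i\Z$ and $\{0\}$. For a face with sides $a,b,c$ put
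\[ F=4\,\mathrm{sn}\frac{a+b+c}2\ \mathrm{sn}\frac{-a+b+c}2\ \mathrm{sn}\frac{a-b+c}2\ \mathrm{sn}\frac{a+b-c}2. \]
Let $F$ and $F'$ belong to the two faces at the edge $e$. The classical cofactor formulas have the form
\begin{equation}\label{trig}
\cos\theta_e=\frac{C_e}{\sqrt{FF'}},\qquad\sin\theta_e=\frac{\mathrm{sn}(l_e)\sqrt Q}{\sqrt{FF'}},\qquad C_e^2+\mathrm{sn}^2(l_e)\,Q=FF'.
\end{equation}
Here $C_e$, $Q$ and $F$ are polynomials over $\Q$ in the $\cos l_{ij}$, the $\cosh l_{ij}$ or the $l_{ij}^2$. On the sphere, $Q=\det(\cos l_{ij})$, the $F$'s are the diagonal cofactors of this matrix, and $-C_{ij}$ is its cofactor at the complementary pair $km$. In $H^3$ we have $Q=-\det(\cosh l_{ij})$, and in $E^3$ we have $Q=36\vol^2$.

We regard these as entire functions of $l\in\C^6$. Near a point where $Q$ and the four $F$'s are nonzero, a {\it branch} is a holomorphic map $\Theta$ to $\C^6$ such that
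\begin{equation}\label{branch}
e^{2i\Theta_e}=\frac{C_e+i\,\mathrm{sn}(l_e)\sqrt Q}{C_e-i\,\mathrm{sn}(l_e)\sqrt Q}
\end{equation}
for all $e$, with one common choice of $\sqrt Q$. The dihedral angles of real tetrahedra give a branch.

Changing the sign of $\sqrt Q$ inverts (\ref{branch}). So the Jacobian $J=(\partial\Theta_e/\partial l_f)$ is $\sqrt Q$ times a fixed matrix of meromorphic functions on $\C^6$. In particular, $J\otimes J$ is meromorphic on $\C^6$ and is the same for all branches. Schl\"afli's formula says that $\sum l_e\,d\theta_e$ is a constant multiple of $d\vol$. Hence $J$ is symmetric for real tetrahedra, and therefore everywhere.

A {\it weight} is one of the 32 linear forms $\pm l_{ij}\pm l_{ik}\pm l_{jk}$. We identify a weight $\omega$ with its column of coefficients. In balanced coordinates, the weights are the forms $\frac12(\pm U_1\pm U_2\pm U_3\pm V_1\pm V_2\pm V_3)$ with an odd number of minus signs.

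\begin{lemma}\label{pole}
The affine hyperplanes along which $J\otimes J$ has a pole are exactly the hyperplanes $\omega(l)=\kappa$, with $\omega$ a weight and $\kappa\in\Omega$. Near a general point of such a hyperplane,
\begin{equation}\label{res}
J=\pm\frac{\omega\omega^T}{2i(\omega(l)-\kappa)}+\mbox{a holomorphic matrix}.
\end{equation}
\end{lemma}

\proof First, $Q$ vanishes identically on no hyperplane. Suppose it did. After relabeling, we may solve the equation of the hyperplane for $l_{34}$. The product $FF'$ for the edge $12$ does not involve $l_{34}$. By (\ref{trig}), it would be the square of an entire function of the other five lengths. But it has a simple zero along $l_{12}+l_{13}+l_{23}=0$.

So a polar hyperplane must lie in the zero set of some $F$, and is of the stated form. At a general point of $\omega(l)=\kappa$, the $F$ of the face supporting $\omega$ has a simple zero. The other three $F$'s, the function $Q$ and all the $\mathrm{sn}(l_e)$ are nonzero there.

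The numerator and denominator of (\ref{branch}) have product $FF'$ and nonzero difference. If $e$ lies in the face supporting $\omega$, exactly one of them vanishes, and it does so to first order. For the other edges neither vanishes. So the polar part of $J$ is $\varepsilon\omega^T/(2i(\omega(l)-\kappa))$, where the column $\varepsilon$ has entries $\pm1$ on that face and $0$ elsewhere. Since $J$ is symmetric, $\varepsilon=\pm\omega$. \qed

\begin{lemma}\label{rigid}
Let $K$ and $M$ be invertible real matrices and let $h\in\R^6$. Suppose that the Jacobians of two branches satisfy
\begin{equation}\label{jac}
J(l)=K\,J'(Ml+h)\,M
\end{equation}
on an open set. In the Euclidean case, assume also that $K=M^T$ and $h=0$. Then $M\in W$, and $\omega(h)\in\Omega$ for every weight $\omega$.
\end{lemma}

\proof The tensor square of (\ref{jac}) is an identity of meromorphic functions on all of $\C^6$. So $l\mapsto Ml+h$ permutes the hyperplanes of lemma \ref{pole}. For each weight $\omega'$ there are therefore a weight $\omega$ and a real number $c\neq0$ with
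\[ \omega'\circ M=c\,\omega,\qquad c\,\Omega+\omega'(h)=\Omega. \]
The second equation gives $\omega'(h)\in\Omega$. In $S^3$ and $H^3$ it also gives $c=\pm1$. In $E^3$, equation (\ref{res}) shows that the polar part of $M^TJ'(Ml)M$ along $\omega=0$ is $\pm c$ times that of $J$. So again $c=\pm1$.

Thus $M$ permutes the weights. It preserves $\sum\omega^2$, which is a multiple of $\sum(U_i^2+V_i^2)$, so it is orthogonal. It therefore permutes the shortest nonzero differences of weights, which are the roots of $D_6$. An automorphism of this root system is a signed permutation of the balanced coordinates. Since $M$ preserves the set of weights, its number of sign changes is even. \qed

\subsection{Generic Points}\label{generic}

\begin{lemma}\label{spread}
Let $\Theta$ be a branch near a point $l^0$ at which the six functions $\xi_e$ take algebraically independent values.
\begin{enumerate}
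\item The numbers $\Theta_e(l^0)$ are linearly independent over $\Q$ in $\C/\pi\Q$.
\item Let $K,M\in GL_6(\Q)$. Let $h\in\pi\Q^6$ in the spherical case, and $h=0$ otherwise. If $\Theta'$ is a branch near $Ml^0+h$ and
\[ \Theta(l^0)-K\Theta'(Ml^0+h)\in\pi\Q^6, \]
then (\ref{jac}) holds near $l^0$.
\end{enumerate}
\end{lemma}

\proof A nonzero holomorphic germ at $l^0$ that is algebraic over $\Q(\xi)$ cannot vanish at $l^0$. Indeed, it satisfies a polynomial equation over $\Q[\xi]$ with nonzero constant term, and that term does not vanish at $l^0$.

Let $f$ be a rational linear combination of the functions $\Theta_e(l)$ and $\Theta'_e(Ml+h)$, with $f(l^0)\in\pi\Q$. For a suitable positive integer $n$, the germ $e^{2inf}-1$ vanishes at $l^0$. It is algebraic over $\Q(\xi)$ by (\ref{branch}). So it is zero, and $f$ is constant. Differentiating gives part 2.

For part 1, a relation with coefficient vector $r\in\Q^6$ gives $r^TJ=0$ identically, by the same argument. By (\ref{res}), $r$ is orthogonal to every weight. So $r=0$. \qed

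\subsection{12 Tetrahedra}

We prove theorem \ref{twelve}. That (1) implies (2) is theorem \ref{regge} in $S^3$, Mohanty's theorem \cite{Mo} in $H^3$, and Roberts's theorem \cite{Ro} in $E^3$. The hyperbolic case also follows from (F5) and the first parts of theorems \ref{main} and \ref{regge}, the sign being fixed by volume. Clearly (2) implies (3).

Assume (3). Let $l,\theta$ and $l',\theta'$ be the lengths and angles of $T$ and $T'$. By genericity, the $l_e$ are linearly independent over $\Q$. By lemma \ref{spread}(1), the $\theta_e$ are linearly independent in $\R/\pi\Q$. So the tensor $\sum l_e\otimes\theta_e=\sum l'_e\otimes\theta'_e$ has rank six, and the $l'_e$ span the same rational space as the $l_e$. Hence there is $M\in GL_6(\Q)$ with
\[ l'=Ml,\qquad\theta\equiv M^T\theta'\pmod{\pi\Q^6}. \]
Lemmas \ref{spread}(2) and \ref{rigid} show that $M\in W$.

By the triangle inequalities, the same 16 weights are positive on the lengths of every tetrahedron. They are the four face perimeters and the twelve forms $l_{ij}+l_{ik}-l_{jk}$. Since $l$ and $Ml$ are both lengths of tetrahedra, $M$ permutes these 16 weights. Their sum is $4\sum l_{ij}$. So $M$ fixes $\sum l_{ij}$ and lies in the Regge group. This proves (1).

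Because the $l_e$ are linearly independent, the 144 vectors $Ml$ are distinct, and each has six distinct entries. They give $144/24=6$ isometry classes of tetrahedra, none with a symmetry. Counting mirror images, there are 12. \qed

\subsection{30 Generalized Tetrahedra}

We prove theorem \ref{thirty}. Let $n_1,\dots,n_4$ be the unit normals of $T$ in Minkowski space, and let $v_1,\dots,v_4$ be the dual basis, which represents the vertices. The line in which planes $i$ and $j$ meet has two marked points, one for each of $v_k$ and $v_m$. For a finite vertex, the marked point is the vertex itself. For a hyperideal vertex, it is the point where the line meets the polar plane. Let $L_{ij}$ be the distance between the marked points.

The other edges of $T$ lie in polar planes and have right angles. Therefore
\[ \Dehn(T)=\sum\pm L_{ij}\otimes\phi_{ij}. \]
The signs will play no role.

The Gram matrix of the $v$'s is the inverse of $(\cos\phi_{ij})$. So we can use the {\it spherical} functions of section \ref{poles}, evaluated at the point $\phi$. There $Q\neq0$ because the normals are independent, and each $F\ne0$ because no vertex is ideal. For a branch $\Theta$ near $\phi$,
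\[ \cos^2\Theta_{ij}(\phi)=\frac{C_{ij}^2}{FF'}=\frac{(v_k\cdot v_m)^2}{(v_k\cdot v_k)(v_m\cdot v_m)}. \]
The right side is $\cosh^2L_{ij}$ if the two vertices are of the same kind, and $-\sinh^2L_{ij}$ otherwise. In either case
\begin{equation}\label{il}
\Theta_{ij}(\phi)\equiv\pm\sqrt{-1}\,L_{ij}\pmod{\tfrac\pi2\Z}.
\end{equation}
The same holds for $T'$, with data $\phi'$, $L'$ and $\Theta'$.

By (\ref{il}) and lemma \ref{spread}(1), the $L_{ij}$ are linearly independent over $\Q$. By genericity, the $\phi_{ij}$ are linearly independent in $\R/\pi\Q$. So $\Dehn(T)$ has rank six. The equation $\Dehn(T')=\pm\Dehn(T)$ then gives
\[ \phi'=M\phi+h,\qquad M\in GL_6(\Q),\quad h\in\pi\Q^6. \]
It also shows that $L$ is obtained from $L'$ by an invertible rational matrix. By (\ref{il}), we have $\Theta(\phi)-K\Theta'(\phi')\in\pi\Q^6$ for some $K\in GL_6(\Q)$. Lemmas \ref{spread}(2) and \ref{rigid} now give $M\in W$, and $\omega(h)\in2\pi\Z$ for every weight $\omega$.

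The last condition says that each $e^{ih_{jk}}$ is $\pm1$, and that the product of these signs around any triangle is $1$. So $e^{ih_{jk}}=\epsilon_j\epsilon_k$ for some signs $\epsilon_1,\dots,\epsilon_4$. After the $j$th normal of $T'$ is multiplied by $\epsilon_j$, the Gram matrix of the normals is $(\cos(M\phi)_{jk})$, as claimed.

The flips and relabelings generate a subgroup of $W$ of order $2^6\cdot24=1536$, and they do not change the isometry class of the set of four planes. So there are at most $23040/1536=15$ possibilities for $T'$ up to isometry, and at most 30 up to orientation preserving isometry. Doyle and Leibon exhibit 30. \qed

\section{Questions}

\noindent{\bf Question 1:} Our proof of theorem \ref{regge}(2) passes through (F4) and does not exhibit the pieces. Is there an explicit dissection realizing the spherical Regge move, with a number of pieces independent of the tetrahedron? The related hyperbolic problem of carrying out the division by two \cite[Question 2]{DL} is not addressed here either.

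\medskip
\noindent{\bf Question 2:} Does theorem \ref{twelve} remain true if we assume only that $\Dehn(T)$ is a tensor of rank six?

\begin{thebibliography}{99}

\bibitem{AI} A. Akopyan and I. Izmestiev, The Regge symmetry, confocal conics, and the Schl\"afli formula, {\it Bull. London Math. Soc.} 51 (2019); arXiv:1903.04929.

\bibitem{BBD} M. B\"okstedt, M. Brun and J. L. Dupont, Homology of $O(n)$ and $O^1(1,n)$ made discrete: an application of edgewise subdivision, {\it J. Pure Appl. Algebra} 123 (1998), 131--152.

\bibitem{DL} P. Doyle and G. Leibon, 23040 symmetries of hyperbolic tetrahedra, arXiv:math/0309187.

\bibitem{Du} J. L. Dupont, {\it Scissors Congruences, Group Homology and Characteristic Classes}, Nankai Tracts in Mathematics 1, World Scientific, 2001.

\bibitem{DPS} J. L. Dupont, W. Parry and C.-H. Sah, Homology of classical Lie groups made discrete, II, {\it J. Algebra} 113 (1988), 215--260.

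\bibitem{DS} J. L. Dupont and C.-H. Sah, Scissors congruences, II, {\it J. Pure Appl. Algebra} 25 (1982), 159--195.

\bibitem{GM} I. M. Gelfand and R. D. MacPherson, Geometry in Grassmannians and a generalization of the dilogarithm, {\it Adv. Math.} 44 (1982), 279--312.

\bibitem{Go} A. Goncharov, Volumes of hyperbolic manifolds and mixed Tate motives, {\it J. Amer. Math. Soc.} 12 (1999), 569--618.

\bibitem{Mo} Y. Mohanty, The Regge symmetry is a scissors congruence in hyperbolic space, {\it Algebr. Geom. Topol.} 3 (2003), 1--31.

\bibitem{Mu} J. Murakami, Volume formulas for a spherical tetrahedron, {\it Proc. Amer. Math. Soc.} 140 (2012), 3289--3295.

\bibitem{MY} J. Murakami and M. Yano, On the volume of a hyperbolic and spherical tetrahedron, {\it Comm. Anal. Geom.} 13 (2005), 379--400.

\bibitem{Ro} J. Roberts, Classical $6j$-symbols and the tetrahedron, {\it Geom. Topol.} 3 (1999), 21--66.

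\bibitem{Ru} D. Rudenko, Rational elliptic surfaces and the trigonometry of tetrahedra, arXiv:1908.01141.

\bibitem{Sa} C.-H. Sah, {\it Hilbert's Third Problem: Scissors Congruence}, Research Notes in Mathematics 33, Pitman, 1979.

\bibitem{VW} A. Venkatesh and X. G. Wang, The tetrahedral (or $6j$) symbol, arXiv:2602.14908.

\end{thebibliography}

\end{document}
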